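\documentclass{amsart}
\usepackage{amscd,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\fib}{fib}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\m}{\mathfrak m}
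\newcommand{\T}{\mathbb T}

\begin{document}

\title[Smoothness of the moduli space of simple objects]
{Smoothness of the moduli space of simple objects in a
two-dimensional Calabi--Yau category in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cC$ be a smooth, proper and connected $2$-Calabi--Yau category over an
algebraically closed field of characteristic $p>0$. We prove that its moduli
space of simple objects is smooth and symplectic if the Verschiebung is
injective on $\TR_{-2}(\cC)$. This condition holds for all noncommutative K3
surfaces and all $p$, and for commutative surfaces it is also necessary.
If $\cC$ moves in a family over any noetherian base, the moduli space is
formally smooth over a locus defined by one equation. Without the condition,
every singularity has the form $g^p=0$.
\end{abstract}

\maketitle

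\section{Introduction}

Mukai \cite{mukai} showed that simple sheaves on an abelian or a projective K3
surface are parametrized by a smooth symplectic space, and Inaba \cite{inaba}
extended this to simple complexes, in every characteristic. Over the complex
numbers the theorem has since been carried over to Kuznetsov components of cubic
fourfolds \cite{BLMNPS}, and by Perry to families of $2$-Calabi--Yau categories
over a variety [\cite{perry}, Theorem 1.4]. A further generalization, again over
a complex variety, is [\cite{perry2}, Theorem 4.1]. Here we treat
$2$-Calabi--Yau categories in positive and mixed characteristic, over bases which
need not be reduced.

Some hypothesis is needed, because a surface with trivial canonical bundle can
have a non-reduced Picard scheme. For a $2$-Calabi--Yau category $\cC$
(Definition \ref{cy}) over an algebraically closed field of characteristic $p>0$
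we use the condition
\[
 (\mathrm V)\qquad\text{the Verschiebung $V$ is injective on $\TR_{-2}(\cC)$.}
\]
For a surface $Y$ this group is $H^2(Y,W\mathcal O_Y)$, and (V) is Mumford's
criterion for the Picard scheme to be reduced [\cite{mumford}, Lecture 27].
The condition holds for noncommutative K3 surfaces, by which we mean the case
$\HH^1(\cC)=0$. It also holds if $\dim\HH_*(\cC)$ equals the rank of
$\TP_0(\cC)\oplus\TP_1(\cC)$, as it does for abelian surfaces.

Our main result is Theorem \ref{main}. Take a $2$-Calabi--Yau category over any
complete noetherian local ring $O$, whose closed fibre satisfies (V). Then the
deformation ring of a simple object $E$ is
\[
 (O/aO)[[x_1,\dots,x_r]],\qquad r=\dim\Ext^1(E,E),
\]
where $a=0$ is exactly the locus to which the class of $E$ in $\TC_0$ extends.
Over a field the moduli space is therefore smooth, and it is symplectic by
Theorem \ref{symplectic}. This includes the Kuznetsov component of every smooth
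cubic fourfold, even for $p=2,3$. In section 5 we drop (V). The deformation ring
is then $k[[x_1,\dots,x_r]]/(g^p)$, and for surfaces the moduli space is smooth
if and only if (V) holds. So the theorem is false without (V) for $p=2,3$.
We have not been able to decide whether (V) is automatic for $p\geq5$.

Mukai and Inaba identify the trace of the obstruction class with the obstruction
for the determinant. A category has no determinant. In characteristic zero it
can be replaced by the Chern character in cyclic homology, as in the work of
Pridham \cite{pridham} and Perry, but this relies on the nilinvariance of
periodic cyclic homology, which fails in characteristic $p$. We use the class in
topological cyclic homology, as is done for lifting $K$-theory classes in
\cite{AMMN}. In section 2 we show that a simple object lifts whenever this class
does. The new step is section 3, where we prove that (V) persists in every
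infinitesimal deformation and makes relative $\TC_0$ formally smooth.

\section{Obstruction classes for the deformation of objects}

Throughout, $k$ is an algebraically closed field and $Q$ is a noetherian ring.
Tensor products of complexes and spectra are derived. A \emph{proper category}
over $Q$ is a dg category $\cC=\Perf(\cA)$, where the dg algebra $\cA$ is perfect
as a complex of $Q$-modules. It is \emph{smooth} if $\cA$ is perfect as a
bimodule. For a $Q$-algebra $B$ we put $\cC_B=\Perf(\cA\otimes_QB)$.

A \emph{trace} is a $Q$-linear morphism $\tr:\HH(\cC/Q)\to Q[-2]$ from the
Hochschild chain complex. For $\cE\in\cC_B$ and a $B$-module $N$, its restriction
to chains of length zero gives
\[
 \Tr:\RHom(\cE,\cE\otimes_BN)\longrightarrow N[-2].
\]
The trace is \emph{nondegenerate} if $(f,g)\mapsto\Tr(g\circ f)$ is a perfect
pairing between $\RHom(E,F)$ and $\RHom(F,E)$ for all $E,F\in\cC$. Such a trace
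is the same as an isomorphism of the Serre bimodule with the shift $[2]$.

\begin{definition}\label{cy}\rm
A \emph{$2$-Calabi--Yau category} over $Q$ is a smooth and proper category with a
nondegenerate trace whose geometric fibres $\cC_k$ are connected, that is,
$\HH^0(\cC_k)=k$ and $\HH^i(\cC_k)=0$ for $i<0$.
\end{definition}

For such a category
$\HH_i(\cC_k)\cong\HH^{2-i}(\cC_k)\cong\HH^{2+i}(\cC_k)^\vee$.
So the fibres of the perfect complex $\HH(\cC/Q)$ lie in degrees $[-2,2]$, and
$\tr:\HH_{-2}(\cC/Q)\to Q$ is bijective by Nakayama's lemma.

We begin with the obstruction theory, which is that of \cite{lieblich} and
\cite{HT}. Let $O$ be a complete noetherian local ring with residue field $k$,
let $\cC$ be proper over $O$ and let $E\in\cC_k$. For an artinian local
$O$-algebra $B$ with residue field $k$, let $\Def_E(B)$ be the set of isomorphism
classes of objects $\cE\in\cC_B$ with an isomorphism $\cE\otimes_Bk\cong E$.
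For surjections $B_1\to B_0\leftarrow B_2$ of such rings, which may be derived,
and $B=B_1\times_{B_0}B_2$, we have
\begin{equation}\label{patch}
 \cC_B\simeq\cC_{B_1}\times_{\cC_{B_0}}\cC_{B_2}.
\end{equation}
Indeed, this holds for perfect complexes [\cite{SAG}, \S16.2], hence for
$\cA$-modules which are perfect over the base. Such a module is compact as soon
as its reduction to $k$ is compact, because $B$ is a finite extension of shifts
of $k$. By (\ref{patch}) and Schlessinger's criterion, $\Def_E$ has a hull, with
tangent space $\Ext^1(E,E)$.

Let $B'\to B$ be a small extension, that is, a surjection whose kernel $I$ is
killed by the maximal ideal. Put
$\Gamma=\tau_{\leq1}(B\otimes^{\mathbf L}_{B'}B)$. There is a triangle of
$B$-bimodules over $B'$
\[
 I[1]\longrightarrow\Gamma\longrightarrow B\stackrel{c}\longrightarrow I[2].
\]
For $\cE\in\Def_E(B)$ we put
\[
 \omega(\cE):=\cE\otimes_Bc\in\Ext^2(\cE,\cE\otimes_BI)=\Ext^2(E,E)\otimes_kI.
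\]

\begin{proposition}\label{obs}
The object $\cE$ lifts to $B'$ exactly when $\omega(\cE)$ vanishes.
\end{proposition}

\begin{proof}
The morphism $c$ is zero as a morphism of right $B$-modules. So if $\cE'$ is a
lift, then $\omega(\cE)=\cE'\otimes_{B'}c=0$. Conversely, if $\omega(\cE)=0$, then
$\cE\otimes_B\Gamma\to\cE$ has a section which is linear for the right action of
$B$. It induces a morphism between the pull-backs of $\cE$ along the two maps
$B\to\Gamma$. This is the identity after base change along $\Gamma\to B$, hence an
isomorphism. Since $B'=B\times_\Gamma B$, we get a lift from (\ref{patch}).
\end{proof}

Suppose that $\cC$ has a nondegenerate trace and that $E$ is \emph{simple}, which
for us means only $\Hom(E,E)=k$. Then $\Tr:\Ext^2(E,E)\to k$ is bijective. As
$\omega$ is functorial in the small extension, the hull is defined by one
equation:
\begin{equation}\label{hull}
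 R=O[[x_1,\dots,x_r]]/(f),\qquad r=\dim\Ext^1(E,E),\qquad f\in(\m_O)+(x)^2.
\end{equation}

Now let $\cC$ be a proper category with a trace over $Q$, let $B$ be any
commutative $Q$-algebra and let $\cE\in\cC_B$. The identity of $\cE$ defines a
class $\ch(\cE)$ of degree $0$ in
$\HH(\cC_B/Q)=\HH(\cC/Q)\otimes_Q\HH(B/Q)$. We put
\[
 \alpha(\cE):=(\tr\otimes1)(\ch(\cE))\in\HH_2(B/Q).
\]
For a $B$-module $N$ and a morphism $c:B\to N[2]$ of
$B\otimes^{\mathbf L}_QB$-modules, let $\theta_c$ be the contraction
\[
 \HH(B/Q)\stackrel{c}\longrightarrow\HH(B/Q;N)[2]
 \longrightarrow\HH(B/B;N)[2]=N[2].
\]

\begin{lemma}\label{formula}
We have $\theta_c(\alpha(\cE))=\Tr(\cE\otimes_Bc)$ in $N$.
\end{lemma}

\begin{proof}
A $B$-bimodule $M$ defines the $\cC_B$-bimodule
$(\cE_1,\cE_2)\mapsto\RHom(\cE_1,\cE_2\otimes_BM)$, whose Hochschild complex over
$Q$ is $\HH(\cC/Q)\otimes_Q\HH(B/Q;M)$. The inclusion of chains of length zero is
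natural in $M$, so the square
\[
 \begin{CD}
 \RHom(\cE,\cE) @>>> \HH(\cC/Q)\otimes_Q\HH(B/Q)\\
 @V{\cE\otimes c}VV @VV{1\otimes c}V\\
 \RHom(\cE,\cE\otimes_BN)[2] @>>> \HH(\cC/Q)\otimes_Q\HH(B/Q;N)[2]
 \end{CD}
\]
commutes. The bottom arrow followed by $\tr$ and by $\HH(B/Q;N)\to N$ is $\Tr$.
Evaluating on $\mathrm{id}_\cE$ gives the formula.
\end{proof}

When $k$ has characteristic $p>0$, we write $[\cE]\in\TC_0(\cC_B)$ for the image
of $\cE$ under the cyclotomic trace. It maps to $\ch(\cE)$ under
$\TC\to\THH\to\HH$.

\begin{corollary}\label{liftclass}
Let $\cC$ be proper over $O$ with a nondegenerate trace, let $E$ be simple and
let $B'\to B$ be a small extension. If $\cE\in\Def_E(B)$ and $[\cE]$ lifts to
$\TC_0(\cC_{B'})$, then $\cE$ lifts to $B'$.
\end{corollary}

\begin{proof}
Take $Q=B'$. The class $\ch(\cE)$ comes from $\HH_0(\cC_{B'}/B')$, so $\alpha(\cE)$
comes from $\HH_2(B'/B')=0$. Lemma \ref{formula} gives $\Tr(\omega(\cE))=0$.
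Hence $\omega(\cE)=0$.
\end{proof}

\section{Lifting of classes in topological cyclic homology}

In this section $k$ has characteristic $p>0$, $W=W(k)$, and $(A,\m)$ is an
artinian local ring with residue field $k$. A \emph{cyclotomic $A$-module} is a
bounded below $\THH(A)$-module $X$ in $p$-typical cyclotomic spectra. Thus $X$ has
an action of the circle $\T$ and a Frobenius $\varphi:X\to X^{tC_p}$. Its homotopy
groups are $A$-modules, so it is $p$-complete. We put
\[
 X_B=X\otimes_{\THH(A)}\THH(B),\qquad D(X)=\pi_0\TR(X).
\]
We will use the following known facts.

\smallskip
(a) [\cite{NS}, I.2, II.4]. We have $\TR=\varprojlim\TR^n$, where
\[
 \TR^{n+1}(X)=X\times_{X^{tC_p}}X^{hC_p}\times_{(X^{tC_p})^{hC_p}}
 \cdots\times X^{hC_{p^n}}.
\]
The maps to the right are induced by $\varphi$, and those to the left are
canonical. The fibre of $\TR^{n+1}(X)\to\TR^n(X)$ is $X_{hC_{p^n}}$, which maps to
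the last factor by the norm. The Tate orbit lemma gives
$\TR^n(X)^{t\T}\simeq X^{t\T}$. If $X$ is $j$-connective, then so is $\TR(X)$, and
$\TC(X)$ is $(j-1)$-connective. If $\varphi$ is null, then $\TC(X)=X_{h\T}[1]$.

(b) [\cite{AN}, \S3]. The Frobenius $F$ of $\TR$ gives an equivalence of lax
monoidal functors $\TR(X)\simeq X\times_{\TR(X)^{tC_p}}\TR(X)^{hC_p}$, and so a
fibre sequence $\TR(X)_{hC_p}\stackrel{V}\to\TR(X)\to X$. For connective $X$ we get
an exact sequence
\begin{equation}\label{Vseq}
 \pi_1\TR(X)\to\pi_1X\stackrel{\beta}\to D(X)\stackrel{V}\to D(X)\to\pi_0X\to0.
\end{equation}
If $K$ is another connective module and $w\in D(K)$ has image $\bar w\in\pi_0K$,
the products with values in $X\otimes_{\THH(A)}K$ satisfy the projection formulas
$V(z)w=V(zF(w))$ and $\beta(y\bar w)=\beta(y)F(w)$.

(c) \cite{HM}. We have $D(\THH(A))=W(A)$, with the usual $F$ and $V$. Moreover
$\TR(k)=W$ is discrete, $\pi_*\THH(k)=k[\sigma]$ with $\deg\sigma=2$, and
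$\pi_0\THH(k)^{hC_{p^n}}=W_{n+1}(k)$.

(d) \cite{BlM}, \cite{mccandless}. The direct summand
$\Phi=\bigoplus_{n\geq0}\Sigma^\infty_+\T/C_{p^n}$ of $\THH(\mathbb S[t])$
corepresents $\TR$. So a class in $\pi_iX$ which lifts to $\pi_i\TR(X)$ is the
image of $t\in\pi_0\Phi$ under a cyclotomic map $\Phi[i]\to X$.

(e) [\cite{AMN}, Theorem 1.2 and \S4]. Let $X$ be a dualizable cyclotomic
$k$-module. As a module with $\T$-action it lies in the thick subcategory generated
by $\THH(k)$. In particular $\pi_*X^{h\T}$ is finitely generated over
$\Lambda=\pi_*\THH(k)^{h\T}=W[\sigma,u]/(\sigma u-p)$, where $\deg u=-2$, and
$X^{t\T}=X^{h\T}[1/u]$. Moreover $\varphi$ induces $X[1/\sigma]\simeq X^{tC_p}$.

\smallskip
If $\cC$ is a $2$-Calabi--Yau category over $A$, then $X=\THH(\cC)[2]$ is a
dualizable cyclotomic $A$-module, $X_B=\THH(\cC_B)[2]$ and
$X\otimes_{\THH(A)}A=\HH(\cC/A)[2]$. Hence $X$ is connective, $\pi_0X\cong A$, and
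$\pi_1X$ is an extension of $\HH_{-1}(\cC/A)$ by a quotient of
$\THH_1(A)=\Omega^1_{A/\mathbb Z}$. In particular $\pi_1X$ has finite length.
Condition (V) for $\cC_k$ says that $V$ is injective on $D(X_k)$.

For a cyclotomic $A$-module $X$ and a nonzero quotient $B$ of $A$, we put
\[
 T_X(B)=\fib(\TC(X_B)\to\TC(X_k)).
\]

\begin{lemma}\label{small}
Let $X$ be connective. Then $T_X(B)$ is $1$-connective. For a small extension
$B'\to B$ of quotients of $A$ with kernel $I$, there is an exact sequence, natural
in $X$,
\[
 \pi_2T_X(B')\to\pi_2T_X(B)\to\pi_0X\otimes_AI\to\pi_1T_X(B')\to\pi_1T_X(B)\to0.
\]
\end{lemma}

\begin{proof}
The filtration $B'\supset I\supset0$ induces a multiplicative filtration
$\mathrm{Fil}^j$ on $\THH(B')$ with $\mathrm{Fil}^0/\mathrm{Fil}^1=\THH(B)$, for
which $\varphi$ maps $\mathrm{Fil}^j$ to $(\mathrm{Fil}^{pj})^{tC_p}$
[\cite{AMMN}, \S3 and Appendix A]. The spectrum $\mathrm{Fil}^j$ is
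$(j-1)$-connective, since its terms of simplicial degree less than $j-1$ in the
cyclic bar construction vanish. Put
$Z^j=X_{B'}\otimes_{\THH(B')}\mathrm{Fil}^j$. For $j\geq1$ the Frobenius of
$Z^j/Z^{j+1}$ is null, so
\[
 \TC(Z^j/Z^{j+1})=(Z^j/Z^{j+1})_{h\T}[1]
\]
is $j$-connective. By (a), $\TC(Z^4)$ is $2$-connective. Hence so is $\TC(Z^2)$.
Therefore $\TC(Z^1)$ is $1$-connective and
$\pi_1\TC(Z^1)=\pi_0(Z^1/Z^2)=\pi_0X\otimes_AI$. As $\TC(Z^1)$ is the fibre of
$T_X(B')\to T_X(B)$, the lemma follows by induction on the length.
\end{proof}

The next proof imitates the presentation of a formal group by Witt vectors in
Cartier theory.

\begin{proposition}\label{lifting}
Let $\cC$ be a $2$-Calabi--Yau category over $A$ and let $X=\THH(\cC)[2]$. If $V$ is
injective on $D(X)$, then $\pi_2T_X(A)\to\pi_2T_X(\bar A)$ is surjective for every
small extension $A\to\bar A$.
\end{proposition}

\begin{proof}
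Put $L=\THH(A)\otimes\Phi$. By (\ref{Vseq}) all classes in $\pi_0X$ and $\pi_1X$
lift to $\TR(X)$. So by (d) there is a morphism of cyclotomic $A$-modules
\[
 G=L\oplus L[1]^{\oplus s}\longrightarrow X
\]
which is surjective on $\pi_0$ and $\pi_1$. Its fibre $Y$ is connective, and
$0\to\pi_0Y\to\pi_0G\to\pi_0X\to0$ is exact. This sequence splits because
$\pi_0X\cong A$.

Let $B'\to B$ be a small extension of quotients of $A$ with kernel $I$. We first
show that
\begin{equation}\label{inj}
 \pi_0G\otimes_AI\longrightarrow\pi_1T_G(B')\quad\text{is injective.}
\end{equation}
The summands $L[1]$ contribute to neither side. The module $L_B$ is a natural
direct summand of $\THH(B[t])$. Relative $K$-theory and relative $\TC$ of a
nilpotent ideal agree after $p$-completion \cite{mccarthy}. So our map is a
retract of
\[
 K_1(B'[t],I[t])\longrightarrow K_1(B'[t],\m_{B'}[t]),
\]
which is the inclusion $1+I[t]\subset1+\m_{B'}[t]$ of groups killed by a power of
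$p$. This proves (\ref{inj}).

Now consider the diagram with exact rows
\[
 \begin{CD}
 \pi_0Y\otimes_AI @>>> \pi_1T_Y(B') @>>> \pi_1T_Y(B)\\
 @VVV @VVV @VVV\\
 \pi_0G\otimes_AI @>>> \pi_1T_G(B') @>>> \pi_1T_G(B).
 \end{CD}
\]
The left vertical arrow and the lower left arrow are injective. So the middle
vertical arrow is injective if the right one is. By induction from $B=k$, the map
$\pi_1T_Y(\bar A)\to\pi_1T_G(\bar A)$ is injective. Hence
$\pi_2T_G(\bar A)\to\pi_2T_X(\bar A)$ is surjective. By (\ref{inj}) and Lemma
\ref{small}, $\pi_2T_G(A)\to\pi_2T_G(\bar A)$ is surjective too. The composite of
these two surjections factors through $\pi_2T_X(A)$.
\end{proof}

It is enough to check the hypothesis of Proposition \ref{lifting} on the closed
fibre. The model for the argument is the fact that a formal group of finite height
has no nonzero homomorphism to the additive group.

\begin{proposition}\label{rigid}
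Let $\cC$ be a $2$-Calabi--Yau category over $A$ and let $X=\THH(\cC)[2]$. If $\cC_k$
satisfies {\rm(V)}, then $V$ is injective on $D(X)$.
\end{proposition}

\begin{proof}
We use induction on the length of $A$. We may assume that there is a nonzero ideal
$I\subset\m$ with $\m I=0$, and that $V$ is injective on $D(X_{A/I})$. Put
\[
 K=\fib(\THH(A)\to\THH(k)),\qquad Z=X\otimes_{\THH(A)}K=\fib(X\to X_k).
\]
By (c) these are connective, $\pi_0K=\m$ and $D(K)=W(\m):=\ker(W(A)\to W)$. Choose
$\gamma\in D(X)$ lifting a generator of $\pi_0X$. We have an exact sequence of
$W(A)$-modules, compatible with $V$,
\[
 \pi_1\TR(X_k)\stackrel{\partial}\longrightarrow D(Z)\longrightarrow D(X)
 \longrightarrow D(X_k)\longrightarrow0.
\]
It suffices to prove that $V$ is injective on $D(Z)$ and that $\partial=0$.

The groups $\pi_0$ and $\pi_1$ of $X$ and $Z$ have finite length over $A$. Since
$k$ is perfect, it follows from (a) that $\pi_1\TR^n(X)$ and $\pi_1\TR^n(Z)$ have
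finite length over $W(A)$. So there are no $\varprojlim^1$ terms, and
\begin{equation}\label{sep}
 D(Z)=\varprojlim\pi_0\TR^n(Z),\qquad \bigcap_nV^nD(Z)=0.
\end{equation}
The same holds for $X$.

\smallskip
\emph{Step 1: $V$ is injective on $D(Z)$.}
By (\ref{Vseq}) we have to show that $\beta$ vanishes on $\pi_1Z$. As $\pi_0X$ is
flat over $A$, this group is generated by the products $\pi_0X\cdot\pi_1K$ and
$\pi_1X\cdot\m$. Since $V$ is injective on $W(\m)$, every class in $\pi_1K$ lifts to
$\TR(K)$. So the products of the first kind lift to $\TR(Z)$ and are killed by
$\beta$.

Take $y\in\pi_1X$ and $b\in\m$. By (\ref{Vseq}) there are $c_i\in A$ such that
\[
 \beta(y)\equiv\sum_{i<n}V^i([c_i]\gamma)\pmod{V^nD(X)}
\]
for all $n$, where $[c_i]$ is the Teichm\"uller representative. The element
$\beta(y)$ is killed by $V$, so it maps to zero in $D(X_{A/I})$. On that group $V$
is injective with cokernel $A/I$. We deduce successively that $c_0,c_1,\dots$ lie
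in $I$. Hence
\[
 [b]\,V^i([c_i]\gamma)=V^i([b^{p^i}c_i]\gamma)=0,
\]
and so $\beta(y)[b]=0$ in $D(X)$ by (\ref{sep}) for $X$. Since $[b^{p-1}]\in W(\m)$,
we obtain in $D(Z)$
\[
 \beta(yb)=\beta(y)[b^p]=(\beta(y)[b])\,[b^{p-1}]=0.
\]

\smallskip
\emph{Step 2: the number of generators of the $W$-module
$\pi_1(\TR^n(X_k)_{h\T})$ is bounded by some $g$ independent of $n$.}
Here $W$ acts as $\pi_0\TR(k)^{h\T}$. By (e), the cofibre of
$\varphi:X_k\to X_k^{tC_p}$ has an exhaustive filtration with quotients
$(X_k/\sigma)[-2j]$ for $j\geq1$. Now $X_k/\sigma=\HH(\cC_k/k)[2]$ lies in degrees
$\leq4$. So $\fib(\varphi)$ lies in degrees $\leq1$. Homotopy fixed points preserve
this bound. By (a), the fibre of $\TR^n(X_k)\to X_k^{hC_{p^{n-1}}}$ is an iterated
extension of the spectra $\fib(\varphi)^{hC_{p^j}}$. Therefore
$\pi_2\TR^n(X_k)^{h\T}$ injects into $\pi_2X_k^{h\T}$. The norm sequence for
$\TR^n(X_k)$ and the equivalence $\TR^n(X_k)^{t\T}\simeq X_k^{t\T}$ then give an
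exact sequence
\[
 \pi_3X_k^{t\T}\longrightarrow\pi_1(\TR^n(X_k)_{h\T})\longrightarrow\pi_2X_k^{h\T}.
\]
The maps are linear up to automorphisms of $W$. The outer terms are finitely
generated by (e) and do not depend on $n$. This gives the bound.

\smallskip
\emph{Step 3: $\partial=0$.}
The group $W(\m)$ is killed by some power $p^e$, since it is a finite extension of
groups $W(J)\cong J^{\mathbb N}$ with $J^2=pJ=0$. We have
$D(Z)=\gamma W(\m)+VD(Z)$. So $p^e$ kills $D(Z)$ by (\ref{sep}), and also its
quotients $\pi_0\TR^n(Z)$. The boundary map
\[
 \pi_1\TR^n(X_k)\longrightarrow\pi_0\TR^n(Z)=\pi_0(\TR^n(Z)_{h\T})
\]
factors through the quotient $\pi_1(\TR^n(X_k)_{h\T})$ of its source. By Step 2 its
image has length at most $ge$. It follows from (\ref{sep}) that the image $N$ of
$\partial$ is a $W$-module of length at most $ge$. The semilinear endomorphism $V$
of $N$ is injective by Step 1, hence bijective. Thus
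$N\subset\bigcap_nV^nD(Z)=0$.
\end{proof}

Finally we give criteria for (V). For $\cC$ smooth and proper over $k$, we put
\[
 h(\cC)=\sum_i\dim_k\HH_i(\cC),\qquad
 b(\cC)=\operatorname{rank}_W(\TP_0(\cC)\oplus\TP_1(\cC)).
\]
The equality $h=b$ is the categorical form of the hypothesis under which Brantner
and Taelman \cite{BT} prove that Calabi--Yau varieties are unobstructed.

\begin{proposition}\label{criteria}
A $2$-Calabi--Yau category $\cC$ over $k$ satisfies {\rm(V)} in each of the
following cases:
\begin{enumerate}
\item $\HH^1(\cC)=0$;
\item $h(\cC)=b(\cC)$;
\item $\cC$ is an admissible subcategory of $\Perf(Y)$, where $Y$ is a smooth
projective variety whose Hodge numbers and Betti numbers have the same sum.
\end{enumerate}
In case {\rm(1)} the map $\TC_0(\cC)\to\TP_0(\cC)$ is injective.
\end{proposition}

\begin{proof}
Put $X=\THH(\cC)[2]$.

(1) Here $X/\sigma=\HH(\cC/k)[2]$ has homotopy only in even degrees. Hence so does
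$X$, and (V) follows from (\ref{Vseq}). The spectra $X_{h\T}$ and $X^{t\T}$ are even
as well, so both maps $\TC_0(\cC)\to\pi_2X^{h\T}\to\TP_0(\cC)$ are injective.

(2) The graded ring $\Lambda$ is regular of dimension $2$, with unique maximal
homogeneous ideal $(\sigma,u)$. Let $t_0,t_1,t_2$ be the ranks in a minimal graded
free resolution of $M=\pi_*X^{h\T}$. Then $b=t_0-t_1+t_2$. In the spectral sequence
$\operatorname{Tor}^\Lambda_*(M,k)\Rightarrow\pi_*(X/\sigma)$ the only possible
differential goes from $\operatorname{Tor}_2$ to $\operatorname{Tor}_0$. So
\[
 h\geq t_0+t_1-t_2=b+2(t_1-t_2).
\]
Here $t_1-t_2$ is the rank of the first syzygy of $M$. Thus $h\geq b$, and this
holds for any smooth and proper category. If $h=b$, then $M$ is free, so by (e) $X$
is $\T$-equivariantly a sum of shifts of $\THH(k)$. The norm
$\pi_0X_{hC_{p^n}}\to\pi_0X^{hC_{p^n}}$ is then injective, because for $\THH(k)$ it
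is $V^n:k\to W_{n+1}(k)$. By (a), every map $\pi_1\TR^{n+1}(X)\to\pi_1\TR^n(X)$ is
surjective. Hence so is $\pi_1\TR(X)\to\pi_1X$, and (\ref{Vseq}) gives (V).

(3) The number $h(\Perf(Y))$ is at most the sum of the Hodge numbers, by the
Hochschild--Kostant--Rosenberg spectral sequence. The number $b(\Perf(Y))$ is the
sum of the Betti numbers, because the spectral sequence from crystalline cohomology
to $\TP$ degenerates rationally [\cite{AB}, Proposition 3.8]. So $h-b$ vanishes for
$\Perf(Y)$. It is nonnegative and additive in semiorthogonal decompositions, so (2)
applies to $\cC$.
\end{proof}

\section{Smoothness and symplectic structure}

Let $\cC$ be a smooth and proper category over $Q$. Let $\Spl_{\cC/Q}$ be the
\'etale sheaf associated with the functor which sends a $Q$-algebra $B$ to the set
of isomorphism classes of objects of $\cC_B$ whose geometric fibres $E$ are simple
and satisfy $\Ext^i(E,E)=0$ for $i<0$.

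\begin{theorem}
$\Spl_{\cC/Q}$ is an algebraic space locally of finite type over $Q$.
\end{theorem}

(See [\cite{TV}, \S3.4].) For $\cC=\Perf(Y)$ this is an open subspace of the space
of \cite{inaba1}, in which only $\Ext^{-1}(E,E)$ is required to vanish. Everything
below applies equally to that larger space. Indeed, we use only that a universal
object exists \'etale locally and that the complete local rings are the hulls
(\ref{hull}).

\begin{theorem}\label{main}
Let $O$ be a complete noetherian local ring whose residue field $k$ is algebraically
closed of characteristic $p>0$. Let $\cC$ be a $2$-Calabi--Yau category over $O$
such that $\cC_k$ satisfies {\rm(V)}, and let $E\in\cC_k$ satisfy $\Hom(E,E)=k$.
Then there is an element $a\in\m_O$ such that the hull of $\Def_E$ is
\[
 (O/aO)[[x_1,\dots,x_r]],\qquad r=\dim\Ext^1(E,E).
\]
For an artinian local $O$-algebra $A$ with residue field $k$, the following are
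equivalent:
\begin{enumerate}
\item $a$ maps to zero in $A$;
\item $E$ lifts to $\cC_A$;
\item $[E]\in\TC_0(\cC_k)$ lifts to $\TC_0(\cC_A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write the hull as $R=O[[x]]/(f)$ as in (\ref{hull}), and put $a=f(0)$. Then (1)
implies (2) by setting $x=0$, and (2) clearly implies (3).

Suppose that $v\in\TC_0(\cC_A)$ lifts $[E]$. Take a small extension $B'\to B$ of
artinian local $A$-algebras and $\cE\in\Def_E(B)$. Put $X=\THH(\cC_{B'})[2]$. The
class $[\cE]-v_B$ vanishes in $\TC_0(\cC_k)$, so it comes from $\pi_2T_X(B)$. By
Propositions \ref{rigid} and \ref{lifting}, applied over $B'$, it lifts to
$\TC_0(\cC_{B'})$. The class $v_B$ lifts to $v_{B'}$. Hence $[\cE]$ lifts, and
$\cE$ lifts by Corollary \ref{liftclass}.

Thus $\Def_E$ is smooth on $A$-algebras. Its hull $A[[x]]/(f)$ is therefore a power
series ring over $A$ in $r$ variables, which means that $f=0$ in $A[[x]]$. In
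particular (3) implies (1).

We apply this to $A=O/(aO+\m_O^n)$, which satisfies (1). Every coefficient of $f$
then lies in $\bigcap_n(aO+\m_O^n)=aO$. So $f=af_1$ for a power series $f_1$ with
constant term $1$, and $(f)=(a)$.
\end{proof}

For surfaces the following theorem is in \cite{mukai} and \cite{inaba}. In
characteristic zero, the construction of the form from the Chern character appears
in \cite{KM} and \cite{BD}. The proof below does not divide by $2$, and so works
over any base.

\begin{theorem}\label{symplectic}
Let $\cC$ be a $2$-Calabi--Yau category over a noetherian ring $Q$. On the open
subspace where $\Spl_{\cC/Q}$ is smooth over $Q$, the pairing
$(\xi,\eta)\mapsto\Tr(\xi\circ\eta)$ on $\Ext^1$ is a closed and nondegenerate
relative $2$-form.
\end{theorem}

\begin{proof}
Let $\operatorname{Spec}B$ be an \'etale chart of this subspace with a universal
object $\cE$. Since $B$ is smooth over $Q$, antisymmetrization identifies
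$\Omega^*_{B/Q}$ with $\HH_*(B/Q)$, and $d$ with Connes' operator. So $\alpha(\cE)$
is a $2$-form.

The class $\ch(\cE)$ lifts to negative cyclic homology. The trace is
$\T$-equivariant, because it is the truncation
$\HH(\cC/Q)\to\tau_{\leq-2}\HH(\cC/Q)\cong Q[-2]$. Hence $\alpha(\cE)$ lifts to
negative cyclic homology, and $d\alpha(\cE)=0$.

A derivation $\xi$ of $B$ over $Q$ defines a morphism of bimodules $\xi:B\to B[1]$.
It is the class of the extension $B[\epsilon]$ in which one action is twisted by
$1+\epsilon\xi$. So $\cE\otimes\xi\in\Ext^1(\cE,\cE)$ is the Kodaira--Spencer class
of $\xi$. For two derivations, $c=\xi\circ\eta$ is their cup product. Up to a
universal sign, $\theta_c$ sends $b_0\otimes b_1\otimes b_2$ to
$b_0\,\xi(b_1)\eta(b_2)$, and hence evaluates a $2$-form on $(\xi,\eta)$. Lemma
\ref{formula} gives
\[
 \alpha(\cE)(\xi,\eta)=\pm\Tr\bigl((\cE\otimes\xi)\circ(\cE\otimes\eta)\bigr).
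\]
Two universal objects are locally isomorphic, so these forms patch. At a geometric
point $E$ the relative tangent space is $\Ext^1(E,E)$, and the pairing is perfect
because the trace is nondegenerate.
\end{proof}

\begin{corollary}\label{global}
Let $k$ have characteristic $p>0$.
\begin{enumerate}
\item If a $2$-Calabi--Yau category $\cC$ over $k$ satisfies {\rm(V)}, then
$\Spl_{\cC/k}$ is smooth and symplectic.
\item Let $\cC$ be a $2$-Calabi--Yau category over a noetherian ring $Q$, and let
$E$ be a $k$-valued point of $\Spl_{\cC/Q}$. If $\cC_k$ satisfies {\rm(V)} and $[E]$
lies in the image of $K_0(\cC)\to\TC_0(\cC_k)$, then $\Spl_{\cC/Q}$ is smooth and
symplectic over $Q$ near $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is the case $Q=k$ of (2). For (2), factor $Q\to k$ through a complete
noetherian local ring $O$ which is flat over $Q$ and has residue field $k$. In
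Theorem \ref{main} we then have $a\in\bigcap_n\m_O^n=0$. Smoothness at a point can
be checked after flat base change, and Theorem \ref{symplectic} gives the form.
\end{proof}

\begin{example}\rm
Let $Y$ be a smooth cubic fourfold over $O$, with $p$ arbitrary, and let
$\cC=\langle\mathcal O_Y,\mathcal O_Y(1),\mathcal O_Y(2)\rangle^\perp$. The Serre
functor of $\cC_k$ is $[2]$ by \cite{kuznetsov}. The Hodge numbers of $Y_k$ are
those of a complex cubic \cite{deligne}. So $\HH_*(\cC_k)$ has dimensions $1,22,1$
in degrees $-2,0,2$ and vanishes otherwise. It follows that $\HH(\cC/O)$ is a sum of
shifts of free modules. The trace therefore extends over $O$, and it stays
nondegenerate by Nakayama's lemma. Thus $\cC$ is a $2$-Calabi--Yau category with
$\HH^1(\cC_k)=0$.

Hence $\Spl_{\cC_k/k}$ is smooth and symplectic. Moreover $\Spl_{\cC/O}$ is smooth
over $O$ at every $E\in\Spl_{\cC/O}(k)$ whose crystalline Chern character in
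$\TP_0(\cC_k)$ comes from $K_0(\cC)$. The ring $O$ may be ramified or non-reduced.
\end{example}

\section{Singularities without the condition (V)}

In this section $k$ has any characteristic $p\geq0$.

\begin{theorem}\label{singular}
Let $\cC$ be a proper category over $k$ with a nondegenerate trace, and let
$E\in\cC$ be simple. If $p=0$, the hull $R$ of $\Def_E$ is a power series ring. If
$p>0$, then
\[
 R\cong k[[x_1,\dots,x_r]]/(g^p),\qquad r=\dim\Ext^1(E,E),
\]
for some $g$, possibly zero. If $\cC$ is also smooth, each connected component of
$\Spl_{\cC/k}$ is either smooth or nowhere reduced.
\end{theorem}

\begin{proof}
Write $R=k[[x]]/(f)$ as in (\ref{hull}), and let $\cE$ be the versal object over
$B=R/\m_R^n$, where $n\geq1$. Represent $\RHom(\cE,\cE)$ by a minimal complex
$P^\bullet$ of free $B$-modules. The chain map $\Tr:P^\bullet\to B[-2]$ is
bijective in degree $2$, since it is so modulo the maximal ideal. Hence the
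differential $P^1\to P^2$ is zero, and $\Ext^1(\cE,\cE)\to\Ext^1(E,E)$ is
surjective.

A class in $\Ext^1(\cE,\cE)$ defines a lift of $\cE$ to $B[\epsilon]$. By versality
this lift is induced by a derivation $R\to B$. So the submodule
\[
 \operatorname{Der}_k(R,B)=\Bigl\{(b_i)\in B^r\Bigm|
 \sum b_i\,\partial f/\partial x_i=0\Bigr\}
\]
maps onto $k^r$, and equals $B^r$ by Nakayama's lemma. As $n$ is arbitrary,
$\partial f/\partial x_i\in(f)$ for all $i$. If $p=0$, the terms of lowest order
show that $f=0$. If $p>0$, Cartier descent shows that the ideal $(f)$ is generated
by elements of $k[[x_1^p,\dots,x_r^p]]$. Being a principal ideal in a local ring, it
is generated by one of them, which is a $p$-th power.

If $\cC$ is smooth, it follows that $\Spl_{\cC/k}$ is a local complete intersection
with locally free sheaf of differentials. The rank of this sheaf minus the local
dimension is then locally constant. At a closed point it is $0$ if $f=0$, and
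otherwise it is $1$ and the local ring is not reduced.
\end{proof}

Together with Theorem \ref{symplectic}, this also recovers the theorem of
\cite{inaba} in characteristic zero. For proper categories, the description of $R$
cannot be improved for any $p>0$.

\begin{proposition}
Let $p>0$, let $r=2s>0$, and let $g\in k[[x_1,\dots,x_r]]$ satisfy $g(0)=0$. Then
$k[[x]]/(g^p)$ is the hull of a simple object in a proper category with a
nondegenerate trace.
\end{proposition}

\begin{proof}
We may assume that the linear part of $g$ is $0$ or $x_1$. Lift $g$ to a series
$\sum c_ww$ of words $w$ in noncommuting variables, and put
\[
 \rho=\sum_{i=1}^s[x_{2i-1},x_{2i}]+\sum_wc_w^p\,w^p.
\]
Let $H=k1\oplus H^1\oplus ke$ lie in degrees $0,1,2$, with $H^1$ dual to the span of
the $x_i$. Using the signs of the bar construction, put
$m_n(v_1,\dots,v_n)=\rho(v_1,\dots,v_n)e$ for $v_i\in H^1$. Let $1$ be a strict
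unit, and let all other products vanish. This is an $A_\infty$-algebra, because $e$
occurs as an input only in its product with $1$.

On the normalized Hochschild complex of $H$, let $\tr$ be the coefficient of the
chain $e$ of length zero. It vanishes on the boundary of $1[e]$. The only other
boundaries which can involve $e$ are those of the chains $v_1[v_2|\cdots|v_n]$,
where the coefficient is the cyclic symmetrization of $\rho$. This is zero, since
cyclic symmetrization kills commutators and $p$-th powers of words. So $\tr$ is a
trace on $\Perf(H)$. It is nondegenerate because the quadratic part of $\rho$ is
nondegenerate, also when $p=2$.

The free module is simple and has no negative self-extensions. Its hull is cut out
by the Maurer--Cartan equation $\sum m_n(v,\dots,v)=0$ on $H^1$ (see \cite{ELO}).
This equation is the abelianization of $\rho$, which is $g^p$.
\end{proof}

We do not claim that these categories are smooth. Smooth examples with obstructed
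objects exist for $p=2,3$, by the last result.

\begin{corollary}
Let $p>0$, let $Y$ be a connected smooth projective surface over $k$ with trivial
canonical bundle, and let $\cC=\Perf(Y)$. The following are equivalent:
\begin{enumerate}
\item $\cC$ satisfies {\rm(V)};
\item $\Spl_{\cC/k}$ is smooth;
\item $Y$ is an abelian or a K3 surface.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{criteria}(3) shows that (3) implies (1), and Corollary
\ref{global} shows that (1) implies (2). By the classification \cite{BM}, the
remaining surfaces with trivial canonical bundle are the non-classical Enriques
surfaces for $p=2$ and certain hyperelliptic and quasi-hyperelliptic surfaces for
$p=2,3$. All of them have non-reduced Picard scheme. Since the Picard scheme is open
in $\Spl_{\cC/k}$, (2) implies (3).
\end{proof}

\end{document}
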